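\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sigs}{\sigma_{\texttt{s}}}
\newcommand{\sigf}{\sigma_{\texttt{f}}}
\newcommand{\pis}{\pi_{\texttt{s}}}
\newcommand{\pif}{\pi_{\texttt{f}}}

\title{Almost sure growth for the Neutron Transport Equation:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The neutron transport equation (NTE) governs the mean behaviour of a branching particle system in which neutrons stream, scatter and cause fission. Harris, Horton and Kyprianou \cite{HHK} used a skeletal decomposition to prove a strong law of large numbers for this system in the supercritical regime. We give a short proof of their theorem from the branching property and the Perron--Frobenius asymptotic for the mean. The key point is that the supremum of an additive functional over a window of time is subadditive over subtrees. As a result, a single variance estimate gives almost sure and $L_2$ convergence directly in continuous time, with no skeleton, no spine and no preliminary strong law along lattice times. The proof covers all bounded directionally continuous test functions and needs only a second moment for the fission yield.
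\end{abstract}

\section{Introduction}

This article concerns the almost sure growth of the particle system behind the Neutron Transport Equation (NTE). A neutron has a configuration $x=(r,\upsilon)$ in $E:=D\times V$. Its position $r$ lies in a non-empty, open, bounded, smooth and convex domain $D\subseteq\mathbb{R}^3$, and its velocity lies in $V=\{\upsilon\in\mathbb{R}^3:\upsilon_{\texttt{min}}\le|\upsilon|\le\upsilon_{\texttt{max}}\}$, where $0<\upsilon_{\texttt{min}}<\upsilon_{\texttt{max}}<\infty$. The backward NTE reads
\begin{equation}\label{NTE}
\frac{\partial\psi_t}{\partial t}(r,\upsilon)=\upsilon\cdot\nabla\psi_t(r,\upsilon)-(\sigs+\sigf)(r,\upsilon)\psi_t(r,\upsilon)+\int_V(\sigs\pis+\sigf\pif)(r,\upsilon,\upsilon')\psi_t(r,\upsilon')\d\upsilon'.
\end{equation}
Here $\sigs$ and $\sigf$ are the rates of scattering and fission, $\pis(r,\upsilon,\cdot)$ is the probability density of the velocity after a scatter, and $\pif(r,\upsilon,\cdot)$ is the mean density of the velocities released by a fission. These cross-sections are non-negative and measurable, and we assume the following throughout.

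\begin{itemize}
\item[\bf(H1)] {\bf The functions $\sigs$, $\sigf$, $\pis$ and $\pif$ are bounded.}
\item[\bf(H2)$^*$] {\bf The function $\sigs\pis+\sigf\pif$ has a positive infimum on $D\times V\times V$.}
\end{itemize}

\subsection{Neutron branching process}

The \emph{neutron branching process} (NBP) is the measure-valued process
\[
X_t=\sum_{i=1}^{N_t}\delta_{x_i(t)},\qquad t\ge0,
\]
whose atoms are the configurations of the $N_t$ neutrons alive at time $t$. Neutrons evolve independently. One at $(r,\upsilon)$ follows the line $s\mapsto(r+\upsilon s,\upsilon)$ until the first of three events, whose rates are evaluated at its current configuration $x$.
\begin{enumerate}
\item[(i)] It reaches $\partial D$ and is removed.
\item[(ii)] At rate $\sigs(x)$ it scatters, taking a new velocity with density $\pis(x,\cdot)$.
\item[(iii)] At rate $\sigf(x)$ it is replaced, at the same position, by $N\ge0$ neutrons with possibly correlated velocities $\upsilon_1,\dots,\upsilon_N$. Their law $\mathcal{P}_x$ satisfies $\mathcal{E}_x[\sum_{j\le N}f(\upsilon_j)]=\int_Vf(\upsilon')\pif(x,\upsilon')\d\upsilon'$ for bounded measurable $f$.
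\end{enumerate}
At the time of an event, $X_t$ records the state just after it. We write $\P_\mu$ for the law of $X$ started from $\mu\in\mathcal{M}(E)$, the set of non-empty finite sums of Dirac masses on $E$. Our only assumption on the number of offspring is
\begin{itemize}
\item[\bf(H4)$'$] $\rho:=\sup_{x\in E}\sigf(x)\mathcal{E}_x[N^2]<\infty$.
\end{itemize}

We use $\langle\cdot,\cdot\rangle$ both for the integral of a function against a measure and for the Lebesgue inner product on $E$, and $\norm{\cdot}_\infty$ for the supremum norm. For bounded measurable $f$, the expectation semigroup
\[
\psi_t[f](x):=\E_{\delta_x}[\langle f,X_t\rangle],\qquad t\ge0,\ x\in E,
\]
is the mild solution of \eqref{NTE} with initial value $f$ and absorption at $\partial D$; see \cite{HKV}.

\subsection{Lead order asymptotics of the mean}

The quantities in the strong law are defined by the following result of Horton, Kyprianou and Villemonais \cite[Theorem 3.1]{HKV}, which is also the starting point of \cite{HHK}. It concerns first moments only, and it is the only result on the NTE that our proof imports.

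\begin{theorem}[\cite{HKV}]\label{PF}
Under (H1) and (H2)$^*$, there exist $\lambda_*\in\mathbb{R}$ and bounded measurable functions $\varphi:E\to(0,\infty)$ and $\tilde\varphi:E\to[0,\infty)$ such that $\psi_t[\varphi]=\e^{\lambda_*t}\varphi$ for all $t\ge0$ and, for every bounded measurable $f\ge0$,
\begin{equation}\label{mean}
\lim_{t\to\infty}\norm{\e^{-\lambda_*t}\varphi^{-1}\psi_t[f]-\langle f,\tilde\varphi\rangle}_\infty=0.
\end{equation}
\end{theorem}

By linearity, \eqref{mean} also holds for signed $f$. We will not need the exponential rate of convergence obtained in \cite{HKV}.

\subsection{Strong law of large numbers}

Since $\varphi$ is an eigenfunction, the processes
\[
M_t:=\e^{-\lambda_*t}\langle\varphi,X_t\rangle\qquad\text{and}\qquad W_t:=M_t/\langle\varphi,\mu\rangle,\qquad t\ge0,
\]
are non-negative $\P_\mu$-martingales. Let $M_\infty$ and $W_\infty$ be their almost sure limits along the integers. (They are also the limits along real times; see Remark \ref{phi}.) A function $g$ on $E$ is called \emph{directionally continuous} if $g(r+\upsilon s,\upsilon)\to g(r,\upsilon)$ as $s\downarrow0$, for every $(r,\upsilon)\in E$.

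\begin{theorem}\label{SLLN}
Assume (H1), (H2)$^*$, (H4)$'$ and $\lambda_*>0$. Let $g:E\to\mathbb{R}$ be bounded, measurable and directionally continuous, and let $\mu\in\mathcal{M}(E)$. Then, as $t\to\infty$,
\[
\e^{-\lambda_*t}\frac{\langle g,X_t\rangle}{\langle\varphi,\mu\rangle}\longrightarrow\langle g,\tilde\varphi\rangle W_\infty,
\]
$\P_\mu$-almost surely and in $L_2(\P_\mu)$.
\end{theorem}

This contains the main result of Harris, Horton and Kyprianou \cite[Theorem 1.3]{HHK}. They require $0\le g\le c\varphi$ for some constant $c$, which makes $g$ bounded. They also assume that $N$ is bounded, their (H4), which implies (H4)$'$. Their remaining hypothesis (H3)$^*$, a lower bound for $\sigf\pif$ over a ball in $D$, plays no part here. Supercriticality is the standing assumption for their theorem too.\footnote{If $\lambda_*\le0$, then $W_t\to0$ almost surely under their hypotheses, by \cite{HKV}. The almost sure statement for $0\le g\le c\varphi$ is then immediate, and the $L_2$ statement is false for $g=\varphi$, as $\E_\mu[W_t]=1$.}

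\smallskip

The usual route to such a theorem goes back to Asmussen and Hering \cite{AH}; see also Engl\"ander, Harris and Kyprianou \cite{EHK}. One first proves convergence along lattice times. A second Borel--Cantelli argument, about families which stay close to their ancestor, gives a lower bound between lattice times. The upper bound comes from applying the lower bound to a complementary function such as $c\varphi-g$. In \cite{HHK} this programme is carried out on the skeleton of immortal lines of descent. That requires the construction of the skeleton, a comparison of $\varphi$ with the survival probability, the $L_2$ theory of $W$ from \cite{HKV}, and a final transfer back to $X$.

Several laws of large numbers for non-local branching processes have appeared since. Horton and Kyprianou \cite[Theorem 12.3]{book} treat general branching Markov processes, for test functions dominated by $\varphi$. Bansaye, Berah and Cloez \cite{BBC} work under an $L\log L$ condition; they prove a discrete-time theorem with a family of martingales and then deduce the continuous-time one. Dean and Horton \cite{DH} obtain almost sure convergence from their fluctuation theory, assuming at least fourth moments and a uniform H\"older-type condition on the test function. Dean, Engl\"ander and Horton \cite{DEH} derive a law of large numbers from previously established asymptotics for the higher moments.

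\smallskip

Our proof has a single stage. We bound the supremum of $\e^{-\lambda_*t}\langle g,X_t\rangle$ over a window of length $\delta$ by the sum of the corresponding suprema for the families of the particles alive $T$ units of time before the window opens. If $\delta$ is small and $T$ is large, the term of a particle at $x$ has mean at most $(\langle g,\tilde\varphi\rangle+\varepsilon)\varphi(x)$. The terms are conditionally independent, so the sum is close to its conditional mean. This gives the sharp upper bound at all large times at once, and the lower bound is the upper bound for $-g$.

The ingredients are classical. Comparing a sum over subtrees with its conditional mean, with a delay to let the semigroup converge, is the method of \cite{AH}, and second moment estimates like Lemma \ref{variance} are used in \cite{HHK}. Suprema of random characteristics over short intervals appear in Nerman's work \cite{Ner} on Crump--Mode--Jagers processes. What we have not seen elsewhere is the placing of the window at the end of the delay, which makes the separate lattice and interpolation arguments unnecessary.

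\section{Decomposition at a fixed time}\label{fixed}

From now on, the assumptions of Theorem \ref{SLLN} are in force. We begin with a crude bound on the population over finite times. Let $K_t$ be $N_0$ plus the number of neutrons released by fission up to time $t$, so that $N_s\le K_t$ for all $s\le t$.

\begin{lem}\label{crude}
For all $\mu\in\mathcal{M}(E)$ and $t\ge0$, we have $\E_\mu[K_t^2]\le\langle1,\mu\rangle^2\e^{3\rho t}$.
\end{lem}

\begin{proof}
A fission with $N$ offspring increases $K^2$ by $2KN+N^2\le3KN^2$, and at most $K$ neutrons are alive. Hence, with $\tau_k=\inf\{t:K_t>k\}$, the compensation formula gives
\[
\E_\mu[K_{t\wedge\tau_k}^2]\le\langle1,\mu\rangle^2+3\rho\int_0^t\E_\mu[K_s^2\mathbf{1}_{(s<\tau_k)}]\d s.
\]
The integrand is at most $k^2\wedge\E_\mu[K^2_{s\wedge\tau_k}]$. Apply Gr\"onwall's lemma and let $k\to\infty$.
\end{proof}

As the rates are bounded, it follows that only finitely many of the events (i)--(iii) occur in any bounded time interval, almost surely.

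Let $\mathcal{F}_t$ be the history of the particles up to time $t$, and let $X^{t,i}=(X^{t,i}_s,s\ge0)$ be the process formed by the $i$-th particle alive at time $t$ and its descendants. The branching property says that
\begin{equation}\label{branching}
X_{t+s}=\sum_{i=1}^{N_t}X^{t,i}_s,\qquad s\ge0,
\end{equation}
where, given $\mathcal{F}_t$, the $X^{t,i}$ are independent with laws $\P_{\delta_{x_i(t)}}$. Empty sums are zero. The next lemma is our only estimate of fluctuations.

\begin{lem}\label{variance}
Let $Y$ be a real measurable functional of the path of $X$ with $C:=\sup_{x\in E}\E_{\delta_x}[Y^2]<\infty$. Put $y(x)=\E_{\delta_x}[Y]$ and define $R_t$ by
\begin{equation}\label{R}
\e^{-\lambda_*t}\sum_{i=1}^{N_t}Y(X^{t,i})=\e^{-\lambda_*t}\langle y,X_t\rangle+R_t.
\end{equation}
Then $\sum_{n\ge0}|R_{n\delta}|\in L_2(\P_\mu)$ for every $\delta>0$. In particular, $R_{n\delta}\to0$ almost surely.
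\end{lem}

\begin{proof}
Given $\mathcal{F}_t$, the variable $\e^{\lambda_*t}R_t$ is a sum of $N_t$ independent centred terms, each of variance at most $C$. Therefore
\[
\E_\mu[R_t^2]\le C\e^{-2\lambda_*t}\E_\mu[N_t]=O(\e^{-\lambda_*t}),
\]
by \eqref{mean} with $f=1$ (and Lemma \ref{crude} for small $t$). Since $\lambda_*>0$, the $L_2$ norms of the $R_{n\delta}$ are summable, and Minkowski's inequality completes the proof.
\end{proof}

\begin{corollary}\label{mg}
For every $\delta>0$, the sequence $(M_{n\delta},n\ge0)$ converges almost surely and its supremum belongs to $L_2(\P_\mu)$.
\end{corollary}

\begin{proof}
Take $Y=M_\delta$, which lies in $[0,\norm{\varphi}_\infty K_\delta]$. Then $y=\varphi$, and \eqref{R} reads $M_{(n+1)\delta}=M_{n\delta}+R_{n\delta}$.
\end{proof}

\section{Suprema over time windows}\label{windows}

Fix $g$ as in Theorem \ref{SLLN}. For $t\ge0$ and $\delta\in(0,1]$, write
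\begin{equation}\label{S}
a=\langle g,\tilde\varphi\rangle,\qquad Z_t=\e^{-\lambda_*t}\langle g,X_t\rangle,\qquad S^\delta_t=\sup_{t\le s<t+\delta}Z_s.
\end{equation}
Almost surely, every time $t$ is followed by an interval in which the finitely many living neutrons all move in straight lines. Directional continuity of $g$ therefore makes the paths of $Z$ right-continuous. In particular, the supremum may be taken over rational $s$, so $S^\delta_t$ is a measurable functional of $X$. Moreover,
\begin{equation}\label{dom}
|S^\delta_t|\le\norm{g}_\infty K_{t+1}.
\end{equation}
By \eqref{branching}, we have $Z_{t+s}=\e^{-\lambda_*t}\sum_{i\le N_t}Z_s(X^{t,i})$. Taking the supremum over $s\in[u,u+\delta)$ gives
\begin{equation}\label{sub}
S^\delta_{t+u}\le\e^{-\lambda_*t}\sum_{i=1}^{N_t}S^\delta_u(X^{t,i}),\qquad t,u\ge0.
\end{equation}
We use this inequality twice: in mean in the next lemma, and pathwise in Section \ref{proof}.

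\begin{lem}\label{window}
For every $\varepsilon>0$, there exist $\delta\in\{1,1/2,1/3,\dots\}$ and $T>0$ such that
\[
\E_{\delta_x}[S^\delta_T]\le(a+\varepsilon)\varphi(x)\qquad\text{for all }x\in E.
\]
\end{lem}

\begin{proof}
Let $g_\delta(x)=\E_{\delta_x}[S^\delta_0]$. By \eqref{dom} and Lemma \ref{crude}, these functions are bounded uniformly in $x$ and $\delta$. Right-continuity gives $S^\delta_0\to g(x)$ as $\delta\downarrow0$, $\P_{\delta_x}$-almost surely, so $g_\delta\to g$ pointwise by dominated convergence. As $\tilde\varphi$ is integrable over the bounded set $E$, dominated convergence also lets us fix $\delta\in\{1,1/2,\dots\}$ with $\langle g_\delta,\tilde\varphi\rangle<a+\varepsilon$.

Now take expectations in \eqref{sub} with $t=T$ and $u=0$, and apply \eqref{mean} to $f=g_\delta$. For $T$ sufficiently large and all $x\in E$, this gives
\[
\E_{\delta_x}[S^\delta_T]\le\e^{-\lambda_*T}\psi_T[g_\delta](x)\le(a+\varepsilon)\varphi(x).\qedhere
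\]
\end{proof}

\section{Proof of Theorem \ref{SLLN}}\label{proof}

We must show that $Z_t\to aM_\infty$. Fix $\varepsilon>0$ and take $\delta$ and $T$ from Lemma \ref{window}. By \eqref{dom} and Lemma \ref{crude}, we may apply Lemma \ref{variance} to $Y=S^\delta_T$, for which $y\le(a+\varepsilon)\varphi$. Thus \eqref{sub}, with $t=n\delta$ and $u=T$, yields
\begin{equation}\label{main}
\sup_{T+n\delta\le t<T+(n+1)\delta}Z_t\ \le\ (a+\varepsilon)M_{n\delta}+R_{n\delta},\qquad n\ge0.
\end{equation}
These windows cover $[T,\infty)$. Almost surely, $R_{n\delta}\to0$ by Lemma \ref{variance} and $M_{n\delta}$ converges by Corollary \ref{mg}. The limit is $M_\infty$, because $1/\delta$ is an integer. Hence $\limsup_{t\to\infty}Z_t\le(a+\varepsilon)M_\infty$. Letting $\varepsilon\downarrow0$ along a sequence, we get
\[
\limsup_{t\to\infty}Z_t\le aM_\infty,\qquad\P_\mu\text{-almost surely.}
\]
No sign condition was imposed on $g$. The same bound for $-g$ reads $\liminf_{t\to\infty}Z_t\ge aM_\infty$, and almost sure convergence follows.

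For convergence in $L_2(\P_\mu)$, use \eqref{main} with $\varepsilon=1$ to obtain
\[
\sup_{t\ge0}Z_t\le\norm{g}_\infty K_T+(|a|+1)\sup_{n\ge0}M_{n\delta}+\sum_{n\ge0}|R_{n\delta}|.
\]
The three terms on the right are square integrable by Lemma \ref{crude}, Corollary \ref{mg} and Lemma \ref{variance}, respectively. Together with the same bound for $-g$, this shows that $\sup_{t\ge0}|Z_t|\in L_2(\P_\mu)$. Dominated convergence completes the proof.\hfill$\square$

\section{Concluding remarks}

The following observations are not used in the proof.

\begin{remark}\label{phi}
Theorem \ref{SLLN} includes the convergence of $W_t$ to $W_\infty$ along real times, almost surely and in $L_2$, which was first proved in \cite{HKV}. It suffices to check that $\varphi$ is directionally continuous. Start from $x=(r,\upsilon)$, take $s\le1$ with $r+\upsilon s\in D$, and let $A_s$ be the event that a scatter or fission occurs by time $s$. Outside $A_s$ we have $M_s=\e^{-\lambda_*s}\varphi(r+\upsilon s,\upsilon)$. Since $\E_{\delta_x}[M_s]=\varphi(x)$ and $\P_{\delta_x}(A_s)=O(s)$,
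\[
|\varphi(r,\upsilon)-\e^{-\lambda_*s}\varphi(r+\upsilon s,\upsilon)|\le\norm{\varphi}_\infty\E_{\delta_x}[K_1\mathbf{1}_{A_s}]\to0\qquad\text{as }s\downarrow0.
\]
\end{remark}

\begin{remark}
Directional continuity cannot simply be dropped, even when $0\le g\le\varphi$. Let $G\subset\mathbb{R}$ be a dense $G_\delta$ set of Lebesgue measure zero, let $\mathbf{n}$ be a unit vector, and put $g(r,\upsilon)=\varphi(r,\upsilon)\mathbf{1}_G(r\cdot\mathbf{n})$. Then $\langle g,\tilde\varphi\rangle=0$. Start from one neutron with $\upsilon\cdot\mathbf{n}\ne0$. Since $\pis$ and $\pif$ are densities, almost surely no later velocity is orthogonal to $\mathbf{n}$. In an open time interval free of events, each neutron therefore has $r\cdot\mathbf{n}\in G$ on a dense $G_\delta$ set of times. By Baire's theorem these sets have a common point, at which $Z_t=M_t$. Hence $\limsup_{t\to\infty}Z_t=M_\infty$, which has positive mean.
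\end{remark}

\begin{remark}
The dynamics of the NBP entered only through the branching property, Theorem \ref{PF}, Lemma \ref{crude} and the right-continuity of $Z$. The same proof therefore applies to any branching Markov process, local or not, which satisfies Theorem \ref{PF} with $\lambda_*>0$ and a finite measure in place of $\tilde\varphi$, and for which $\sup_{x}\E_{\delta_x}[\sup_{s\le t}N_s^2]<\infty$ for every $t$. The conclusion then holds for each bounded measurable $g$ such that $t\mapsto\langle g,X_t\rangle$ is almost surely right-continuous from every starting point. An extension of this kind is proposed at the end of \cite{HHK}, subject to continuity properties of $\varphi$ and of the survival probability. Neither is needed here.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AH}
S.~Asmussen and H.~Hering.
\newblock Strong limit theorems for general supercritical branching processes with applications to branching diffusions.
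\newblock {\em Z. Wahrsch. Verw. Gebiete}, 36(3):195--212, 1976.

\bibitem{BBC}
V.~Bansaye, T.~Berah, and B.~Cloez.
\newblock Strong law of large numbers and $L\log L$ condition for supercritical branching processes.
\newblock arXiv:2503.03324, 2025.

\bibitem{DEH}
C.~B.~C. Dean, J.~Engl\"ander, and E.~Horton.
\newblock A moment approach to the law of large numbers for supercritical branching Markov processes.
\newblock arXiv:2511.22497, 2025.

\bibitem{DH}
C.~B.~C. Dean and E.~Horton.
\newblock Functional central limit theorems for non-local branching Markov processes.
\newblock arXiv:2502.19382, 2025.

\bibitem{EHK}
J.~Engl\"ander, S.~C. Harris, and A.~E. Kyprianou.
\newblock Strong law of large numbers for branching diffusions.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46(1):279--298, 2010.

\bibitem{HHK}
S.~C. Harris, E.~Horton, and A.~E. Kyprianou.
\newblock Stochastic methods for the neutron transport equation II: Almost sure growth.
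\newblock {\em Ann. Appl. Probab.}, 30(6):2815--2845, 2020. arXiv:1901.00220.

\bibitem{book}
E.~Horton and A.~E. Kyprianou.
\newblock {\em Stochastic Neutron Transport: And Non-Local Branching Markov Processes}.
\newblock Probability and Its Applications. Birkh\"auser, Cham, 2023.

\bibitem{HKV}
E.~Horton, A.~E. Kyprianou, and D.~Villemonais.
\newblock Stochastic methods for the neutron transport equation I: Linear semigroup asymptotics.
\newblock {\em Ann. Appl. Probab.}, 30(6):2573--2612, 2020. arXiv:1810.01779.

\bibitem{Ner}
O.~Nerman.
\newblock On the convergence of supercritical general (C-M-J) branching processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57(3):365--395, 1981.

\end{thebibliography}

\begin{center}
{\bf Glossary of notation}\\[6pt]
\begin{tabular}{lll}
\hline
Notation & Description & Introduced\\
\hline
$X_t$, $N_t$, $\psi_t$ & NBP, its size and its expectation semigroup & \S1.1\\
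$\lambda_*$, $\varphi$, $\tilde\varphi$ & Perron--Frobenius triple & Theorem \ref{PF}\\
$M_t$, $W_t$ & Additive martingale and its unit mean version & \S1.3\\
$K_t$ & Number of neutrons created by time $t$, initial ones included & \S\ref{fixed}\\
$X^{t,i}$ & Family of the $i$-th particle alive at time $t$ & \eqref{branching}\\
$R_t$ & Centred and rescaled sum over families & \eqref{R}\\
$Z_t$, $S^\delta_t$ & Rescaled functional and its supremum over a window & \eqref{S}\\
\hline
\end{tabular}
\end{center}

\end{document}
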